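\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{url}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\ArGp{\mathsf{ArGp}}
\newcommand{\set}[2]{\left\{ #1 :\, #2 \right\}}

\begin{document}

\title[Anti-classification of Archimedean groups]{Anti-classification of Archimedean groups by Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calderoni, Marker, Motto Ros and Shani proved that isomorphism of countable Archimedean ordered groups is not Borel reducible to the relation $\cong^*_{3,0}$ of Hjorth, Kechris and Louveau. Their argument uses forcing over a model of set theory without choice. We give a short proof that uses only elementary Baire category. To a sequence of positive reals we attach the additive group generated by the products of its finite subsequences. A generic sequence and its sequence of reciprocals yield non-isomorphic groups, and we show that a given Borel assignment of $\cong^*_{3,0}$-invariants generically fails to separate them.
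\end{abstract}

\maketitle

\section{Introduction}

An ordered group is \emph{Archimedean} if the multiples of each positive element are unbounded. By a theorem of H\"older these are, up to isomorphism, the subgroups of $(\R,+)$ with the usual order. Despite this concrete description, the countable Archimedean groups are hard to classify.

The difficulty is measured by Borel reducibility. Let $E$ and $F$ be equivalence relations on standard Borel spaces. A Borel map $f$ between these spaces is a \emph{homomorphism} from $E$ to $F$ if $x\mathrel{E}y$ implies $f(x)\mathrel{F}f(y)$, and a \emph{reduction} if the converse also holds. We write $E\leq_B F$ when a Borel reduction exists. Classification by countable sets of reals means reducibility to $=^+_\R$, which relates two sequences of reals when they have the same range. One level higher, $=^{++}_\R$ corresponds to countable sets of countable sets of reals. Hjorth, Kechris and Louveau~\cite{HKL} found two intermediate levels:
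\[
{=^+_\R}<_B{\cong^*_{3,0}}<_B{\cong^*_{3,1}}<_B{=^{++}_\R}.
\]

Let $\cong_\ArGp$ be order preserving isomorphism on the space $X_\ArGp$ of Archimedean ordered groups with domain $\N$. Calderoni, Marker, Motto Ros and Shani~\cite{CMMS} placed it between $=^+_\R$ and $\cong^*_{3,1}$. Their main result, which we reprove here, is the following.

\begin{thm}[{\cite[Theorem~1.2]{CMMS}}]\label{thm:main}
${\cong_\ArGp}\not\leq_B{\cong^*_{3,0}}$. In particular, ${\cong_\ArGp}\not\leq_B{=^+_\R}$.
\end{thm}

The proof in \cite{CMMS} starts from the basic Cohen model and forces over it to add a subgroup of $\R$ without adding reals. It then analyzes the definable sets of the extension, and concludes by Shani's correspondence between Borel reductions and symmetric models~\cite{Sha21}. Recently Shani~\cite[Proposition~4.5]{Sha26} gave a shorter forcing proof of the second assertion, based on virtual equivalence classes. As he notes, that proof does not give the stronger first assertion.

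We prove the full theorem from an explicit family of groups. For a sequence $x=(x_i)_{i\in\N}$ of positive reals, let $x^{-1}=(1/x_i)_{i\in\N}$, and let
\[
G(x)=\Big\langle\, \prod_{i\in s}x_i \;:\; s\subseteq\N\text{ finite}\Big\rangle\leq(\R,+),
\]
where the empty product is $1$. If the $x_i$ are algebraically independent, then $G(x^{-1})$ does not embed into $G(x)$ as an ordered group (Lemma~\ref{lem:groups}). So Theorem~\ref{thm:main} follows from the next statement.

\begin{thm}[Section~\ref{sec:irred}]\label{thm:generic}
Let $f$ be a Borel homomorphism from $\cong_\ArGp$ to $\cong^*_{3,0}$. Then $f(G(x))\cong^*_{3,0}f(G(x^{-1}))$ for comeager many $x\in(0,\infty)^\N$.
\end{thm}

The proof uses no forcing, choiceless models or absoluteness. The only results quoted are the generic continuity of Borel functions and the Kuratowski--Ulam theorem.

Several ideas come from earlier work. Groups generated by monomials in generic reals, with division by one of these reals as a symmetry, appear in \cite[Section~4.3]{CMMS}. There the set of monomials is added by forcing, whereas ours is fixed. The way finite changes of $x$ rescale $G(x)$ imitates Baer's classification of the subgroups of $\Q$~\cite{Bae}. Choosing between $x_i$ and $1/x_i$ for each $i$, up to finitely many changes, amounts to choosing a subset of a set of reals modulo finite sets. Generic objects of this kind are used to separate $\cong^*_{3,1}$ from $\cong^*_{3,0}$ in \cite[Section~6]{Sha21}. That separation was first proved, by forcing, in \cite[Theorem~6.6]{HKL}; see also Neeman~\cite{Nee}. Finally, Lemma~\ref{lem:support} is a simple form of Hjorth's orbit continuity lemma \cite[Lemma~3.17]{Hjo}.

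\section{Preliminary results}

\subsection{Baire category}

\begin{fact}[{\cite[Theorems~8.38 and~8.41]{Kec}}]\label{fact:baire}
Let $Y$ and $Z$ be Polish spaces.
\begin{enumerate}
\item Given countably many Borel maps from $Y$ to Polish spaces, there is a comeager $C\subseteq Y$ such that all their restrictions to $C$ are continuous.
\item If $B\subseteq Y\times Z$ is Borel and $\set{z}{(y,z)\in B}$ is comeager for every $y$, then $\set{y}{(y,z)\in B}$ is comeager for comeager many $z$.
\end{enumerate}
\end{fact}

Applied to characteristic functions, part (1) makes countably many given Borel sets relatively open in $C$. If a countable group acts on $Y$ by homeomorphisms, we can make $C$ invariant by intersecting its translates.

\subsection{Invariants for $\cong^*_{3,0}$}

The relation $\cong^*_{3,0}$ of \cite{HKL} is defined on a space of countable structures coding pairs $(A,R)$. Here $A$ is a countable set of countable sets of reals, and $R\subseteq A\times A\times\N$ satisfies:
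\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} for all $a,b\in A$ there is $k$ with $(a,b,k)\in R$;
\item\label{R2} if $(a,b,k)\in R$ and $(a,b',k)\in R$, then $b=b'$.
\end{enumerate}
Two codes are equivalent exactly when they code the same pair. The map $a\mapsto(\{a\},\{(a,a,0)\})$ shows that ${=^+_\R}\leq_B{\cong^*_{3,0}}$.

We may assume that $A$ and its members are nonempty.\footnote{In \cite{HKL} reals are subsets of $\N$. View them as points of the Cantor set in $[0,1]$, add the point $2$ to each member of $A$, and transport $R$ accordingly. Replace $(\emptyset,\emptyset)$ by $(\{a\},\{(a,a,0)\})$ with $a=\{3\}$. This change is injective on pairs and Borel in the codes. Further markers outside $[0,1]$ accommodate the convention of \cite{HKL} that natural numbers may occur as elements at every level.}
All we need about the coding is that a code lists, in a Borel way, the members of $A$, their elements, and the triples in $R$. Thus a Borel map into the space of codes gives a Borel assignment in the following sense.

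\begin{defn}\label{def:assignment}
An assignment $x\mapsto(A(x),R(x))$ of pairs as above to the points of a Polish space is \emph{Borel} if there are real valued Borel functions $r_{n,l}$, for $n,l\in\N$, such that
\[
A(x)=\set{a_n(x)}{n\in\N},\quad\text{where}\quad a_n(x)=\set{r_{n,l}(x)}{l\in\N},
\]
and all the sets $\set{x}{(a_n(x),a_p(x),k)\in R(x)}$ are Borel.
\end{defn}

\subsection{The groups $G(x)$}

From now on $X=(0,\infty)^\N$ with the product topology. The Polish group $S_\infty$ of all permutations of $\N$ acts continuously on $X$ by $(\sigma x)_i=x_{\sigma^{-1}(i)}$. Let $\gamma_i$ be the homeomorphism of $X$ that replaces $x_i$ by $1/x_i$ and keeps the other coordinates.

The elements of $G(x)$ are the values $P(x)$, where $P\in\Z[t_0,t_1,\dotsc]$ has degree at most one in each variable. Enumerate these polynomials, evaluate them at $x$, and delete repeated values. This gives a bijection from $\N$ to $G(x)$ that is Borel in $x$. Pulling back addition and order, we regard $x\mapsto G(x)$ as a Borel map from $X$ to $X_\ArGp$.

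\begin{lemma}\label{lem:groups}
Let $x\in X$.
\begin{enumerate}
\item $G(\sigma x)$ and $G(\gamma_i x)$ are order isomorphic to $G(x)$, for all $\sigma\in S_\infty$ and $i\in\N$.
\item If $x_0,x_1,\dotsc$ are algebraically independent over $\Q$, there is no order preserving embedding of $G(x^{-1})$ into $G(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $G(\sigma x)=G(x)$. The generators of $G(\gamma_ix)$ come in pairs $\{u,u/x_i\}$, where $u=\prod_{j\in s}x_j$ and $i\notin s$. Multiplication by $x_i$ turns these into the pairs $\{ux_i,u\}$, which generate $G(x)$.

(2) Suppose $h$ is such an embedding, and let $\lambda=h(1)>0$. For $g\in G(x^{-1})$ and integers $p,q$ with $q>0$, we have $p<qg$ if and only if $p\lambda<qh(g)$. Hence $h(g)=\lambda g$. (This is Hion's lemma~\cite{Hio}.) Write $\lambda=P(x)$ with $P$ an integer polynomial, and choose a variable $t_i$ that does not occur in $P$. Then $\lambda/x_i=h(1/x_i)=Q(x)$ for some integer polynomial $Q$, so $P=t_iQ$ by independence. Setting $t_i=0$ gives $P=0$, contrary to $\lambda>0$.
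\end{proof}

\section{Irreducibility to $\cong^*_{3,0}$}\label{sec:irred}

We will show that a Borel assignment which is unchanged by permuting the coordinates, and by inverting one of them, is generically unchanged by inverting all of them. To do so we fix a generic $x$ and consider the generic sequences obtained from it by inverting some coordinates. On this set we prove first that the reals $r_{n,l}$ are locally constant, then that the sets $a_n$ are locally constant, and finally that the pair $(A,R)$ is constant.

\subsection{Supports}

Let $\Sigma_m$ be the countable group of permutations of $\N$ that move only finitely many points and fix every $i<m$. If $h$ is a function on $X$, say that $m$ \emph{supports $h$ at $x$} if $h(\sigma x)=h(x)$ for all $\sigma\in\Sigma_m$. In that case every larger number also supports $h$ at $x$.

\begin{lemma}\label{lem:support}
Let $h$ be a function on $X$ that takes countably many values on each $S_\infty$-orbit, and such that $\set{(x,y)}{h(x)=h(y)}$ is Borel. Then $h$ has a support at comeager many points.
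\end{lemma}

\begin{proof}
The set $B$ of points at which $h$ has a support is Borel. Fix $x\in X$. The map $\tau\mapsto h(\tau x)$ is Borel from $S_\infty$ to a countable discrete space. So its restriction to some comeager $D\subseteq S_\infty$ with $\Sigma_0D=D$ is locally constant. Let $\tau\in D$. Any neighborhood of $\tau$ in $D$ contains $\Sigma_m\tau$ for large $m$, so some $m$ supports $h$ at $\tau x$.

Thus for every $x$ we have $\tau x\in B$ for comeager many $\tau$. By Fact~\ref{fact:baire}(2), $\tau^{-1}B$ is comeager for some $\tau$. Hence $B$ is comeager.
\end{proof}

\subsection{Inverting infinitely many coordinates}

\begin{prop}\label{prop:main}
Let $x\mapsto(A(x),R(x))$ be a Borel assignment on $X$ that is invariant under $S_\infty$ and under every $\gamma_i$. Then it takes the same value at $x$ and at $x^{-1}$ for comeager many $x$.
\end{prop}

\begin{proof}
Let $r_{n,l}$ and $a_n$ be as in Definition~\ref{def:assignment}. On the $S_\infty$-orbit of $x$ they take values in the countable sets $\bigcup A(x)$ and $A(x)$, respectively. So Lemma~\ref{lem:support} applies to each of them.

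Let $\Gamma$ be the countable group of homeomorphisms of $X$ generated by $\Sigma_0$ and the $\gamma_i$. For $m,n,p,k\in\N$ and $g\in\Gamma$, consider the sets
\begin{equation}\label{eq:sets}
\set{x}{m\text{ supports }a_n\text{ at }x}
\quad\text{and}\quad
\set{x}{(a_n(x),a_p(gx),k)\in R(x)}.
\end{equation}
They are Borel; the second condition says that $a_p(gx)=a_q(x)$ and $(a_n(x),a_q(x),k)\in R(x)$ for some $q$. Also, the sequences with dense range form a dense $G_\delta$ subset of $X$. By Lemma~\ref{lem:support} and Fact~\ref{fact:baire}(1), there is therefore a $\Gamma$-invariant comeager $C\subseteq X$ such that:
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} every sequence in $C$ has dense range in $(0,\infty)$;
\item\label{C2} every $r_{n,l}$ and every $a_n$ has a support at each point of $C$;
\item\label{C3} every $r_{n,l}\restriction C$ is continuous, and each set in \eqref{eq:sets} meets $C$ in a relatively open set.
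\end{enumerate}

Since $x\mapsto x^{-1}$ is a homeomorphism, comeager many $x$ satisfy $x,x^{-1}\in C$. Fix such an $x$. It suffices to show that $(A,R)$ is constant on
\[
K=C\cap\prod_{i\in\N}\{x_i,1/x_i\}.
\]
This set is invariant under every $\gamma_i$. The sets $K_m(y)=\set{z\in K}{z\restriction m=y\restriction m}$ form a neighborhood basis at $y\in K$.

\begin{claim}\label{claim:reals}
Each $r=r_{n,l}$ is locally constant on $K$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $m$ support $r$ at $y\in K$, and let $z\in K_m(y)$. Given $M>m$, by \ref{C1} we can choose distinct indices $j_m,\dotsc,j_{M-1}\geq M$ with $y_{j_i}$ as close to $z_i$ as we like. Swapping each $i$ with $j_i$, we see that $z$ is a limit of points $\sigma y$ with $\sigma\in\Sigma_m$. These points lie in $C$ and satisfy $r(\sigma y)=r(y)$. So $r(z)=r(y)$ by \ref{C3}.
\end{proof}

By the claim, each element of $a_n(y)$ belongs to $a_n(z)$ for all $z\in K$ close enough to $y\in K$. In particular:
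\begin{enumerate}[label=$(*)$]
\item\label{star} If $y\in K$ is a limit of points $z\in K$ with $a_n(z)=b$, then $a_n(y)\subseteq b$.
\end{enumerate}

\begin{claim}\label{claim:sets}
Each $a=a_n$ is locally constant on $K$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $w\in K$. By \ref{C2} and \ref{C3}, a large enough $m$ supports $a$ at every point of $U=K_m(w)$. We first show that
\begin{equation}\label{eq:flip}
a(\gamma_iy)=a(y)\qquad\text{for all }y\in U\text{ and }i\geq m.
\end{equation}
Both sets belong to $A(\gamma_iy)=A(y)$, so by \ref{R1} there is $k$ with
\[
(a(y),a(\gamma_iy),k)\in R(y).
\]
Using \ref{C1}, choose an infinite set $J$ of indices $j>i$ along which $y_j\to y_i$. Let $\sigma_j\in\Sigma_m$ be the transposition of $i$ and $j$. Then $\sigma_jy\to y$ along $J$. So by \ref{C3}, for all large $j\in J$,
\[
(a(\sigma_jy),a(\gamma_i\sigma_jy),k)\in R(\sigma_jy)=R(y).
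\]
Now $\gamma_i\sigma_j=\sigma_j\gamma_j$, and $m$ supports $a$ at both $y$ and $\gamma_jy$. Hence the last triple equals $(a(y),a(\gamma_jy),k)$. By \ref{R2}, we get $a(\gamma_jy)=a(\gamma_iy)$ for all large $j\in J$. Since $\gamma_jy\to y$, it follows from \ref{star} that $a(y)\subseteq a(\gamma_iy)$. The same inclusion for the point $\gamma_iy\in U$ completes the proof of \eqref{eq:flip}.

Now let $y,z\in U$. Then $y$ is a limit of points obtained from $z$ by inverting finitely many coordinates $i\geq m$. By \eqref{eq:flip}, $a$ has the value $a(z)$ at all these points, so $a(y)\subseteq a(z)$ by \ref{star}. By symmetry $a$ is constant on $U$.
\end{proof}

Finally, let $y,z\in K$, and take a triple $(a_n(y),a_p(y),k)\in R(y)$. By Claim~\ref{claim:sets} and \ref{C3}, with $g$ the identity, this same triple belongs to $R(z')$ for all $z'\in K$ close enough to $y$. We can obtain such a $z'$ from $z$ by inverting finitely many coordinates, and then $R(z')=R(z)$. Thus $R(y)\subseteq R(z)$, and by symmetry $R$ is constant on $K$. So is $A$, since by \ref{R1} it is the projection of $R$ to the first coordinate.
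\end{proof}

\begin{remark}
Claim~\ref{claim:reals} is a topological counterpart of the classical fact that a real in the basic Cohen model depends on only finitely many of the Cohen reals. The transposition argument in Claim~\ref{claim:sets} does the job that Dedekind-finiteness does in \cite[Section~4.4]{CMMS}. It needs the labels $k$ to range over a countable set, so that all the sets in \eqref{eq:sets} can be made open at once. This is why it does not apply to $\cong^*_{3,1}$, where the labels are reals.
\end{remark}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:generic}}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Assign to $x\in X$ the pair coded by $f(G(x))$. This assignment is Borel. By Lemma~\ref{lem:groups}(1) it is invariant under $S_\infty$ and under every $\gamma_i$. Now apply Proposition~\ref{prop:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
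Let $f$ be a Borel homomorphism from $\cong_\ArGp$ to $\cong^*_{3,0}$. The algebraically independent sequences are comeager in $X$, because each nonzero integer polynomial has a closed nowhere dense zero set. By Theorem~\ref{thm:generic}, some such sequence $x$ satisfies $f(G(x))\cong^*_{3,0}f(G(x^{-1}))$. By Lemma~\ref{lem:groups}(2), the groups $G(x)$ and $G(x^{-1})$ are not order isomorphic. So $f$ is not a reduction. The second assertion follows since ${=^+_\R}\leq_B{\cong^*_{3,0}}$.
\end{proof}

\begin{remark}
The two groups in the last proof are not even bi-embeddable. A reduction of bi-embeddability on $X_\ArGp$ to $\cong^*_{3,0}$ would be a homomorphism from $\cong_\ArGp$, so the same proof shows that no such Borel reduction exists. This recovers the corresponding result of \cite[Section~5.2]{CMMS}.
\end{remark}

\end{document}
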